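\documentclass{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Tr{\operatorname{Tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\ii{\mathrm i}
\def\d{\mathrm d}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cT{\mathcal T}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\cL{\mathcal L}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\bU{\mathbf U}
\def\bV{\mathbf V}
\def\bk{\mathbf k}
\def\sK{\mathsf K}
\def\se{\mathsf e}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Sharp and time-uniform microscopic derivation of the one-dimensional Schr\"odinger equation with a nonlinear point interaction}
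\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ bosons on the line that repel each other only inside an impurity of width $\eps$. Adami and Lee showed that a condensate follows the cubic Schr\"odinger equation with a point nonlinearity when $\eps^{-1}=o(\log N)$, with an error that grows exponentially in time. We determine the true size of the error. After a logarithmic renormalization of the coupling, it is at most $C(\eps+N^{-1}\log(2+|t|))$ in trace norm, for all $N$, $\eps$, $t$ and all data in $H^1$. Under a mild condition at low frequencies it is at most $C(\eps+N^{-1})$, uniformly in time. Both powers and the logarithm are optimal. Convergence is uniform in time for all data in $H^1$, and for all data in $L^2$ if $\eps^{-1}$ grows at most polynomially in $N$.
\end{abstract}

\section{Introduction}

The equation
\begin{equation}\label{nls}
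\ii\partial_t\varphi_t=-\varphi_t''+g|\varphi_t|^2\delta\varphi_t,\qquad \varphi_0=\varphi,
\end{equation}
models a nonlinear layer much thinner than the wavelength \cite{PJC,MA}. It is well posed in $H^1(\R)$ \cite{AT} and is the limit of equations with shrinking nonlinearities \cite{CFNT}. For $g>0$, Harrop-Griffiths, Killip and Vi\c san \cite{HKV} proved global well-posedness and scattering in the critical space $L^2(\R)$.

The first derivation of \eqref{nls} from a linear many-body system is due to Adami and Lee \cite{AL}. Their model is
\begin{equation}\label{model}
H_N=-\sum_{j=1}^N\partial_{x_j}^2+\frac\mu N\sum_{i<j}w_\eps(x_i)w_\eps(x_j),\qquad
\Psi_{N,t}=e^{-\ii tH_N}\varphi^{\otimes N}.
\end{equation}
Here $\mu>0$, $w_\eps(x)=\eps^{-1}w(x/\eps)$, and $w\ge0$ is an even Schwartz function with $\int w=1$. Let $\gamma^{(1)}_{N,t}$ be the one-particle reduced density matrix of $\Psi_{N,t}$. For normalized $\varphi\in H^1$ and $g=\mu$, Theorem 1.1 of \cite{AL} bounds its trace distance from $\proj{\varphi_t}$ by
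\[
C_\eps N^{-1}e^{K(1+1/\eps)t}+C\eps^{\eta}e^{Kt},\qquad \eta<1/2,
\]
where $C_\eps$ is at most polynomial in $1/\eps$. This is small only if $\eps^{-1}t$ is at most logarithmic in $N$ and $t$ is at most logarithmic in $1/\eps$.

We compare the same dynamics with the solution $\varphi_t$ of \eqref{nls} for the coupling
\begin{equation}\label{g}
g=g_{N,\eps}:=\Big(\frac1\mu+\frac{\log(1/\eps)}{2\pi N}\Big)^{-1},
\qquad\text{and set}\qquad
\cE(t):=\Tr\Big|\gamma^{(1)}_{N,t}-\proj{\varphi_t}\Big|.
\end{equation}

\begin{theorem}\label{main}
Let $\varphi\in H^1(\R)$ be normalized in $L^2$, and let $N\ge2$ and $0<\eps<1$.
\begin{enumerate}[(i)]
\item With $C$ depending only on $\mu$, $w$ and $\|\varphi\|_{H^1}$,
\[
\cE(t)\le C\Big(\eps+\frac{\log(2+|t|)}N\Big)\qquad\text{for all }t\in\R .
\]
\item If also $\varphi\in\dot H^{-s}$ for some $s>0$, for instance if $\varphi\in L^p$ for some $p<2$, then
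\[
\sup_{t\in\R}\cE(t)\le C\Big(\eps+\frac1N\Big),
\]
with $C$ depending only on $\mu$, $w$, $s$ and $\|\varphi\|_{H^1\cap\dot H^{-s}}$.
\item Without this condition, $\sup_{t\in\R}\cE(t)\to0$ as $N\to\infty$ and $\eps\to0$. If $\eps\ge N^{-K}$ for some fixed $K$, the same holds for every normalized $\varphi\in L^2(\R)$.
\end{enumerate}
\end{theorem}

These bounds cannot be improved.

\begin{theorem}\label{sharp}
Let $\varphi\in H^1(\R)$ be normalized, with $\varphi(0)\neq0$, and let $L>0$. There is $c>0$ such that
\[
\sup_{0\le t\le1}\cE(t)\ge c\Big(\eps+\frac1N\Big)\qquad\text{whenever } N\ge 1/c\text{ and } e^{-LN}\le\eps\le c .
\]
Moreover, Theorem \ref{main}(i) is false if $\log(2+|t|)$ is replaced by a function that is $o(\log|t|)$ at infinity.
\end{theorem}

The solution of \eqref{nls} is Lipschitz in $g$, uniformly in time (see \eqref{lip}). This gives the following statement for the coupling used in \cite{AL}.

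\begin{corollary}
Let $\varphi^\mu_t$ solve \eqref{nls} with $g=\mu$. Then Theorem \ref{main}(i) and (ii) hold for $\varphi_t^\mu$ with the additional error $CN^{-1}\log(1/\eps)$.
\end{corollary}

\noindent\textit{Some comments on these results.}
\begin{enumerate}[1)]
\item We also approximate the wave function itself. Up to an error $C(N^{-1/2}+\eps)$ in norm, $\Psi_{N,t}$ is the $N$-particle component of a Gaussian state (Theorem \ref{manybody}). Under the hypothesis of (ii) this is uniform in time.
\item For two bosons the potential in \eqref{model} approximates a delta function in the \emph{plane}. Formula \eqref{g} is the familiar renormalization of such an interaction \cite{AGHH}, and $\eps=e^{-LN}$ corresponds to the two-dimensional Gross--Pitaevskii scaling \cite{JLP}. At time $t$ the gas has spread to the length $\sqrt t$, and the effective coupling has changed by about $N^{-1}\log t$. This explains the logarithm in (i).
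\item We do not treat $\mu<0$, nor data of infinite energy when $\eps^{-1}$ grows faster than every power of $N$.
\end{enumerate}

As in \cite{AL}, the proof passes through an intermediate equation. Ours is a Hartree equation with memory, in which the condensate is coupled to a pair function. We solve the many-body equation around it up to a remainder that is an arbitrary power of $1/N$. The remainder is small only in space-time norms. To sum its effect over all times we prove a smoothing estimate for the interacting evolution $e^{-\ii tH_N}$, uniform in $\eps$ and polynomial in $N$.

Several ideas come from earlier work. Coherent states were used in this context in \cite{Hepp,RS}, and the parity argument behind the rate $1/N$ in \cite{CLS}. Pair excitations, and their coupling to the condensate, appear in \cite{GMM,GM}. Norm approximations of arbitrary order for regular interactions are constructed in \cite{BPPS}. The smoothing estimate uses Kato's method \cite{Kato} and is a many-body relative of the positivity exploited in \cite{HKV}. Lemma \ref{free} uses a device of Iorio and O'Carroll \cite{IO}. For long-time results on bosons with ordinary pair interactions, see \cite{DL,NRS}.

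Section \ref{s2} collects one- and two-body estimates. Section \ref{s3} compares the intermediate equation with \eqref{nls}, and Section \ref{s4} compares it with \eqref{model}. The two theorems are proved in Section \ref{s5}.

\medskip
We write $h=N^{-1/2}$, and $U(t)$ is the free propagator. Let $\d\nu=w_\eps\d x$, and let $\tau:L^2(\R)\to L^2(\nu)$ be the identity map, so that $\tau^*f=w_\eps f$. The operator $\tau_A$ applies $\tau$ in each variable $x_j$, $j\in A$. The sign $\iint$ means integration against $\d\nu(x)\d\nu(y)$.

By complex conjugation it suffices to consider $t\ge0$. Given $T\in(0,\infty]$, $\|f\|_p$ is the $L^p(0,T)$ norm of $t\mapsto\|f(t)\|$, where $\|\cdot\|$ is the relevant Hilbert norm. The Fourier transform in time is $\int e^{\ii\omega t}f(t)\d t$, with $\Im\omega\ge0$, and $\zeta=\sqrt{-\omega}$ with $\Re\zeta\ge0$. Evolution equations are understood in the interaction picture. Constants never depend on $N$, $\eps$ or $T$.

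\section{Properties of the one- and two-body dynamics}\label{s2}

\subsection{Free evolution}

In the next lemma $U(t)=\exp(\ii t\sum_j\pm\partial_j^2)$, in any number of variables and with any signs. The sets $A,B$ have at most two elements, and two variables in the same set carry the same sign. Put $p_A=4/|A|\in\{\infty,4,2\}$.

\begin{lemma}\label{free}
We have $\|\tau_AU(\cdot)f\|_{p_A}\le C\|f\|$. Moreover, unless $A=B$ and $|A|=2$,
\[
\Big\|\tau_A\int_0^tU(t-s)\tau_B^*f(s)\,\d s\Big\|_{p_A}\le C\|f\|_{p_B'} .
\]
The same holds with the Dirac measure in place of $\nu$.
\end{lemma}

\begin{proof}
The substitution $\omega=|p|^2$ and Plancherel's theorem give, in dimensions one and two respectively,
\begin{equation}\label{trace}
\sup_x\|(U(\cdot)f)(x)\|_{\dot H^{1/4-s/2}_t}\le C\|f\|_{\dot H^{-s}},\qquad
\sup_{x,y}\|(U(\cdot)f)(x,y)\|_{L^2_t}\le C\|f\| .
\end{equation}
The inequalities of Sobolev and Minkowski yield the first claim. Hardy's inequality yields
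\begin{equation}\label{hardy}
\int_\R|t|^{-1/2}\|\tau_1U(t)f\|^2\d t\le C\|f\|^2.
\end{equation}
If $p_B'<p_A$, the second claim follows from the first, its dual and the Christ--Kiselev lemma \cite{CK}.

It remains to treat $|A|=|B|=2$ with $j=|A\cap B|\le1$. Put $A'=A\setminus B$ and $B'=B\setminus A$. Operators in different variables commute, and $\|\tau U(t)\tau^*\|\le|t|^{-1/2}$ in one variable. Hence
\[
|\langle\tilde f(t),\tau_AU(t-s)\tau_B^*f(s)\rangle|\le|t-s|^{-j/2}\,\|\tau_{B'}U_{B'}(s-t)\tilde f(t)\|\,\|\tau_{A'}U_{A'}(t-s)f(s)\|,
\]
where $U_{A'}$ acts in the variables of $A'$ only. Apply the Cauchy--Schwarz inequality in $(t,s)$, and then \eqref{trace} if $j=0$ or \eqref{hardy} if $j=1$.
\end{proof}

\begin{lemma}\label{gron}
Let $n\in L^4(0,T)$, $2\le r\le4$ and $1/\tilde r=1/r+1/4$. Suppose that $y\in L^r(0,t)$ and $\|y\|_{L^r(0,t)}\le a+\|ny\|_{L^{\tilde r}(0,t)}$ for all $t<T$. Then $\|y\|_r\le Ca$, with $C$ depending only on $\|n\|_4$.
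\end{lemma}

\begin{proof}
Divide $(0,T)$ into at most $1+16\|n\|_4^4$ intervals $(t_j,t_{j+1})$ on which $n$ has $L^4$ norm at most $1/2$. Then $\|y\|_{L^r(0,t_{j+1})}\le2a+2\|n\|_4\|y\|_{L^r(0,t_j)}$.
\end{proof}

\subsection{The point nonlinearity}

Let $0<g\le\mu$ and $\|\varphi\|=1$, and write $q(t)=\varphi_t(0)$ and $F_0=g|q|^2q$. We use two known results.
\begin{itemize}
\item \cite[Theorem 1.1]{HKV}: equation \eqref{nls} is globally well posed in $L^2$, the vector $U(-t)\varphi_t$ converges in $L^2$ as $t\to\infty$, and $\|q\|_{L^4(\R)}\le C\|\varphi\|$. The constant is independent of $g$, as one sees by considering $\sqrt g\,\varphi_t$.
\item \cite{AT}: if $\varphi\in H^1$, then $\varphi_t\in H^1$ and $\|\varphi_t'\|^2+\frac g2|q(t)|^4$ is conserved.
\end{itemize}
Let $\tilde\varphi_t$ be a second normalized solution, with coupling $\tilde g\le\mu$. Lemma \ref{free}, and Lemma \ref{gron} with $n=C(|q|+|\tilde q|)$, give
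\begin{equation}\label{lip}
\sup_t\|\varphi_t-\tilde\varphi_t\|+\|q-\tilde q\|_{L^4(\R)}\le C_\mu\big(\|\varphi-\tilde\varphi\|+|g-\tilde g|\big).
\end{equation}

\subsection{A concentrated Hartree equation with memory}

The intermediate problem is the following system on $L^2(\R)\oplus L^2(\R^2)$, with $\|u_0\|=1$ and $\kappa_0=0$:
\begin{equation}\label{hartree}
\begin{aligned}
\ii\partial_tu&=-u''+w_\eps F,& F(x)&=\int\sigma(x,y)\overline{u(y)}\,\d\nu(y),\\
\ii\partial_t\kappa&=-\Delta\kappa+\tau_{12}^*\sigma,&\sigma&=\mu\,\tau_{12}(u\otimes u+h^2\kappa).
\end{aligned}
\end{equation}
For fixed $\eps$ the operator $\tau$ is bounded, so the nonlinearity is locally Lipschitz. The derivative of $\|u\|^2+h^2\|\kappa\|^2$ is $2\Im\langle\mu^{-1}\sigma,\sigma\rangle=0$. Thus the solution is global and
\begin{equation}\label{mass}
\|u_t\|^2=1-h^2\|\kappa_t\|^2 .
\end{equation}
Define
\[
(\cG f)(t)=\ii\int_0^t\tau_{12}U(t-s)\tau_{12}^*f(s)\,\d s,\qquad \cT=(\mu^{-1}+h^2\cG)^{-1}.
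\]
Then $\tau_{12}\kappa=-\cG\sigma$, so $\sigma=\cT(\tau u\otimes\tau u)$. We use the same symbols when further variables evolve freely. This amounts to a conjugation by unitaries and changes no norm.

\begin{lemma}\label{T}
For $N\ge N_0(\mu,w)$, the operator $\cT$ is causal and has norm at most $2\mu$ on $L^2(0,T)$. On $L^2(0,1)$ we have $\|\cG\|\le C\log(2/\eps)$. If $f(t)$ is supported in $t\ge0$ and independent of $(x,y)$, then
\begin{equation}\label{Tg}
\|(\cT-g_{N,\eps})f\|_2\le Ch^2\big\|(1+|\log|\omega||)\hat f\big\|_{L^2(\R)} .
\end{equation}
\end{lemma}

\begin{proof}
The symbol $\cG(\omega)$ is the operator on $L^2(\nu\otimes\nu)$ with kernel $\frac1{2\pi}K_0(\zeta|X-X'|)$. On $\Re z\ge0$ we have $K_0(z)=\log_+(1/|z|)+O(1)$. The kernel $\log(|X-X'|/\eps)$ has a finite Hilbert--Schmidt norm that does not depend on $\eps$. Hence
\[
\cG(\omega)=L(\omega)\Pi+O(1),\qquad L(\omega)=\frac1{2\pi}\log_+\frac1{\eps|\zeta|}\ge0,
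\]
where $\Pi$ projects on the constants. So $\cT(\omega)$ is analytic and bounded by $2\mu$ in the upper half-plane, and $\cT(\omega)=(\mu^{-1}+h^2L\Pi)^{-1}+O(h^2)$. Now \eqref{Tg} follows from $|2\pi L-\log(1/\eps)|\le|\log|\zeta||$. For the bound on $\cG$, use Plancherel's theorem on the line $\Im\omega=1$.
\end{proof}

\section{From the memory equation to the point nonlinearity}\label{s3}

In this section $\varphi\in H^1$, $g=g_{N,\eps}$ and $N\ge N_0$. Put
\[
\psi_t=\varphi_t-U(t)\varphi,\qquad \tilde u_t=U(t)\varphi+w_\eps*\psi_t,\qquad \vartheta(T)=\|(\cT-g)q^2\|_2 .
\]
The function $\tilde u$ solves $\ii\partial_t\tilde u=-\tilde u''+w_\eps F_0$.

\begin{lemma}\label{source}
With $C_1$ depending only on $\mu$, $w$ and $\|\varphi\|_{H^1}$,
\[
\sup_t\|\tilde u_t-\varphi_t\|+\|\tau\tilde u-q\|_4\le C_1\eps,\qquad \vartheta(T)\le C_1h^2\log(2+T).
\]
If $\varphi\in\dot H^{-s}$ for some $s>0$, then $\vartheta(\infty)\le Ch^2$.
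\end{lemma}

\begin{proof}
Extend $F_0$ and $\psi$ by zero to $t<0$. The Fourier transform of $\psi$ in time is
\begin{equation}\label{psi}
\hat\psi(\omega,x)=-\frac{e^{-\zeta|x|}}{2\zeta}\hat F_0(\omega).
\end{equation}
Since $F_0\in L^{4/3}\subset\dot H^{-1/4}$, this and \eqref{trace} show that $q$ is the restriction of a function with bounded norm in $\dot H^{1/4}(\R)$. Multiplication by the indicator function of an interval is uniformly bounded on that space. Also $|q|\le C$, by conservation of energy. So $q_T=1_{[0,T]}q$, $q_T^2$ and $F_0$ are bounded in $\dot H^{1/4}$, uniformly in $T$.

Now \eqref{psi} and Sobolev's inequality give $\|\psi(x)-\psi(0)\|_{L^4_t}\le C|x|$. The same bound holds for $U(t)\varphi$, by \eqref{trace} applied to $\varphi'$. Integration against $\nu$ gives $\|\tau\tilde u-q\|_4\le C\eps$. Also $\|\tilde u_t-\varphi_t\|\le C\eps\|\psi_t'\|\le C\eps$.

Apply \eqref{Tg} to $f=q_T^2$, which is bounded in $H^{1/4}$. The frequencies $|\omega|\ge1$ contribute $Ch^2$, and those with $(2+T)^{-2}\le|\omega|\le1$ contribute $Ch^2\log(2+T)$. The rest contribute $Ch^2$, because $|\hat f|\le C\sqrt T$.

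Finally, let $\varphi\in\dot H^{-s}$, where we may assume $s<1/2$. By \eqref{trace}, $(U(\cdot)\varphi)(0)\in L^r$ with $1/r=1/4+s/2$. We have
\[
|q(t)|\le|(U(t)\varphi)(0)|+C\int_0^t(t-t')^{-1/2}|q(t')|^3\d t'.
\]
The Hardy--Littlewood--Sobolev inequality and Lemma \ref{gron} give $q\in L^r(0,\infty)$. Since $2<r<4$, the Fourier transform of $q_\infty^2$ is in $L^p$ for some $p>2$. Hence the frequencies $|\omega|\le1$ contribute only $Ch^2$.
\end{proof}

\begin{theorem}\label{onebody}
Let $\eta=\|u_0-\varphi\|+C_1\eps+\vartheta(T)$. There are $\eta_0,C>0$, depending only on $\mu$ and $w$, such that $\eta\le\eta_0$ implies
\[
\sup_{t<T}\|u_t-\varphi_t\|+\|\tau u-q\|_4+\|\sigma-gq^2\|_2+\|F-F_0\|_{4/3}\le C\eta .
\]
\end{theorem}

\begin{proof}
Let $y=\|\tau u-q\|$, and work on an initial interval on which $\|y\|_4\le1$. From
\begin{equation}\label{sigma}
\sigma-gq^2=\cT(\tau u\otimes\tau u-q^2)+(\cT-g)q^2
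\end{equation}
and H\"older's inequality, the last two norms in the statement are at most $C(\vartheta+\|qy\|_2+\|y\|_4^2)$. The source of $u-\tilde u$ is $\tau^*(F-F_0)$. By Lemmas \ref{free} and \ref{source}, all four norms are therefore at most $C(\eta+\|qy\|_2+\|y\|_4^2)$. Lemma \ref{gron} gives $\|y\|_4\le C(\eta+\|y\|_4^2)$, and continuity in the length of the interval concludes the proof.
\end{proof}

\section{From the $N$-body dynamics to the memory equation}\label{s4}

The argument has four steps.
\begin{enumerate}[Step 1:]
\item We prove the smoothing estimate for $H_N$ below an energy of order $N\eps^{-2}$.
\item We remove the coherent state and construct the Gaussian part of the fluctuations.
\item We compute the corrections to the Gaussian up to a fixed high degree.
\item We project on the $N$-particle sector and compare with $\Psi_{N,t}$.
\end{enumerate}
We work in the bosonic Fock space over $L^2(\R)$, with vacuum $\Omega$, number operator $\cN$ and sector projections $P_N$. The variables $x,y$ in $a_x$, $a_xa_y$ and similar expressions are always measured in $L^2(\nu)$. Define
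\[
\tn\Theta=\|\Theta\|_\infty+\|a_x\Theta\|_4+\|a_xa_y\Theta\|_2 .
\]

\subsection{A priori estimates}

\begin{proposition}\label{smooth}
There is $c_0=c_0(\mu,w)>0$ with the following property. If $\Theta_0\in L^2_s(\R^N)$ lies in the spectral subspace $H_N\le E_*:=c_0N\eps^{-2}$, then $\Theta_t=e^{-\ii tH_N}\Theta_0$ satisfies $\tn\Theta\le CN\|\Theta_0\|$.
\end{proposition}

\begin{proof}
\emph{A one-particle inequality.} For $\Im\omega>0$, the operator $G(\omega)=\tau(p^2-\omega)^{-1}\tau^*$ has the kernel $e^{-\zeta|x-y|}/(2\zeta)$. We claim that
\begin{equation}\label{sector}
c|\zeta|\,\|G\Phi\|^2\le(\Re+\Im)\langle\Phi,G\Phi\rangle+C\eps1_{\{\Re\omega>0\}}\|\Phi\|^2 .
\end{equation}
If $\Re\omega\le0$, then $(p^2-\omega)^{-1}$ has nonnegative real and imaginary parts. So the right side is at least $\||p^2-\omega|^{-1/2}\tau^*\Phi\|^2$, while $\|\tau|p^2-\omega|^{-1/2}\|^2\le\int|p^2-\omega|^{-1}\d p\le C/|\zeta|$. If $\Re\omega>0$, write $G=\Pi/(2\zeta)+G'$, where $\Pi$ projects on the constants and $\|G'\|\le\min(C\eps,|\zeta|^{-1})$. The number $1/\zeta$ has nonnegative real and imaginary parts, and \eqref{sector} follows again.

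\emph{A resolvent estimate.} Let $H'$ be the part of $H_N$ that does not involve $x_1$. Then
\[
H_N=H^0+\tau_1^*\rho\tau_1,\qquad H^0=-\partial_1^2+H',\qquad \rho=\frac\mu N\sum_{j\ge2}w_\eps(x_j).
\]
Let $z=E+\ii\eta$ with $\eta>0$ and $E\le2E_*$. The inequality $\|f\|_{L^\infty}^2\le\|f\|\|f'\|$ gives
\begin{equation}\label{rho}
\eps\|\rho^{1/2}1(H'<E)\|^2\le\eps\mu\sqrt{2E_*/N}=\mu\sqrt{2c_0}.
\end{equation}
Put $\psi=(H_N-z)^{-1}f$, $\psi^0=(H^0-z)^{-1}f$ and $\Phi=\rho\tau_1\psi$. With $G=G(z-H')$, we have $\tau_1\psi=\tau_1\psi^0-G\Phi$ and $\tau_1^*\Phi=(H^0-z)(\psi^0-\psi)$. Therefore
\[
\|\rho^{1/2}\tau_1\psi\|^2+\langle\Phi,G\Phi\rangle=\langle\psi^0-\psi,f+2\ii\eta\psi^0\rangle ,
\]
and the right side has modulus at most $6\|f\|^2/\eta$. Take $\Re+\Im$ and use \eqref{sector} with $\omega=z-H'$. For small $c_0$, \eqref{rho} allows us to absorb the last term of \eqref{sector}. Moreover $\|\tau(p^2-\omega)^{-1}\|^2=\|\Im G(\omega)\|/\eta\le(2\eta|\zeta|)^{-1}$, which controls $\tau_1\psi^0$. We obtain
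\begin{equation}\label{res}
\|\rho^{1/2}\tau_1\psi\|^2+\||z-H'|^{1/4}\tau_1\psi\|^2\le C\eta^{-1}\|f\|^2 .
\end{equation}

\emph{Integration in $E$.} Choose $f=2\ii\eta(H_N-\bar z)^{-1}\Theta_0$. Then $\psi=\ii\int_\R e^{\ii Et-\eta|t|}\Theta_t\,\d t$ and $\int\|f\|^2\d E=4\pi\eta\|\Theta_0\|^2$. For $E>2E_*$ we have $\|\psi\|\le8\eta E^{-2}\|\Theta_0\|$. Since $0\le H'\le H_N$, the integral of the left side of \eqref{res} over $E>2E_*$ tends to zero as $\eta\to0$, for fixed $N$ and $\eps$.

By Plancherel's theorem, the first term of \eqref{res} controls $e^{-\eta|t|}\rho^{1/2}\tau_1\Theta_t$ in $L^2_t$. The second controls $e^{-\eta|t|}e^{\ii tH'}\tau_1\Theta_t$ in $\dot H^{1/4}_t\subset L^4_t$. Letting $\eta\to0$ and using the symmetry of $\Theta$, we get $\|\tau_{12}\Theta\|_2+\|\tau_1\Theta\|_4\le C\|\Theta_0\|$.
\end{proof}

\begin{lemma}\label{cut}
For normalized $\varphi\in H^1$, let $\delta_*=\|1(H_N>E_*)\varphi^{\otimes N}\|$. Then $\delta_*\le C\eps$, with $C=C(\mu,w,\|\varphi\|_{H^1})$. For fixed $\varphi$, $\delta_*=o(\eps)$ as $N\to\infty$ and $\eps\to0$.
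\end{lemma}

\begin{proof}
Let $V$ be the potential in \eqref{model}. Expanding $V^2$ gives $\|V\varphi^{\otimes N}\|\le C(N+\eps^{-1})$. The vector $\Theta=H_N^{-1}1(H_N>E_*)\varphi^{\otimes N}$ satisfies $\|\Theta\|\le\delta_*/E_*$ and $\|\nabla\Theta\|\le\delta_*/\sqrt{E_*}$. For any $f\in H^2$,
\[
\delta_*^2=\langle\nabla\Theta,\nabla\varphi^{\otimes N}\rangle+\langle\Theta,V\varphi^{\otimes N}\rangle
\le\sqrt N\|\nabla\Theta\|\|\varphi'-f'\|+\|\Theta\|\big(N\|f''\|+\|V\varphi^{\otimes N}\|\big).
\]
So $\delta_*\le C\eps(\|\varphi'-f'\|+\eps\|f''\|+\eps+N^{-1})$. Take $f=0$ for the first claim, and $f$ close to $\varphi$ for the second.
\end{proof}

\subsection{The generator of the fluctuations}

For the rest of Section \ref{s4}, we fix an integer $m\ge20$ and assume that
\begin{equation}\label{A0}
\|\tau u\|_4\le A_0 .
\end{equation}
Constants depend only on $\mu,w,A_0,m$, and $N$ is large in terms of these. By Lemmas \ref{T} and \ref{free},
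\begin{equation}\label{kappa}
\|\sigma\|_2+\|\kappa\|_\infty+\|\tau_1\kappa\|_4\le C\|\tau u\|_4^2 .
\end{equation}

Let $\phi=\sqrt N u$ and $\cW=\exp(a^*(\phi)-a(\phi))$, so that $\cW^*a_x\cW=a_x+\phi(x)$. The second quantization of \eqref{model} is $\mathcal H_N=H_0+\frac{\mu h^2}2\iint a_x^*a_y^*a_ya_x$, where $H_0=\d\Gamma(-\partial^2)$. Define
\[
D_{xy}=a_xa_y+\phi(x)a_y+\phi(y)a_x-\kappa(x,y),\qquad\text{so that}\qquad \cW^*a_xa_y\cW=D_{xy}+\frac N\mu\sigma(x,y).
\]
Insert this in $\mathcal H_N$. The terms of $\frac12\iint(\sigma D^*+\bar\sigma D)$ that are linear in $a,a^*$ cancel against the derivative of $\cW$, by the first line of \eqref{hartree}. Thus, for a real function $\ell(t)$,
\begin{equation}\label{gen}
\cW^*(\ii\partial_t-\mathcal H_N)\cW=\ii\partial_t-\cL-\ell,\qquad
\cL=H_0+\frac12\iint\big(\sigma a_x^*a_y^*+\bar\sigma a_xa_y+\mu h^2D_{xy}^*D_{xy}\big).
\end{equation}

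Let $\cP_j$ be the sum of the sectors with at most $j$ particles. We identify its elements with polynomials $P$ in the creation operators, applied to $\Omega$. Multiplication is bounded from $\cP_i\times\cP_j$ to $\cP_{i+j}$. We write $P_x=a_xP$ and $P_{xy}=a_xa_yP$. Both $a_x$ and $H_0$ obey the Leibniz rule.

\subsection{Pair excitations}

\begin{proposition}\label{pair}
There are a symmetric kernel $k_t\in L^2(\R^2)$, with $k_0=0$, and $\cP_1$-valued functions $b_{xy}=b_{yx}$ and $r_{xy}$ such that, with $v_x=a^*(k(x,\cdot))$ and $Q=\frac12\int k(x,y)a_x^*a_y^*\,\d x\,\d y$,
\begin{align}
(\ii\partial_t-H_0)Q&=\frac12\iint\big(\sigma a_x^*a_y^*+\bar\sigma v_xv_y+2\overline{u(x)}a_y^*b_{xy}\big),\label{keq}\\
(\mu^{-1}+h^2\cG)b&=u(x)v_y+u(y)v_x+hr .\label{beq}
\end{align}
The functions $k$ and $b$ are continuous in $t$. Moreover $\|k_t\|_{\rm op}\le1-c$, $\|r\|_2\le C$, and
\begin{equation}\label{kbound}
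\|k\|_\infty+\|\tau_1k\|_4+\|b\|_2\le C\|\tau u\|_4^2,\qquad
\|k-\kappa\|_\infty+\|\tau_{12}(k-\kappa)\|_2\le C\|\tau u\|_4^3 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Construction.} We remove the memory by working on $\mathfrak H=L^2(\R)\oplus L_s^2(\R^2)$. Define $\bB(t):\mathfrak H\to L^2_s(\nu\otimes\nu)$ and $\bA(t)$ by
\[
\bB(f_1,f_2)=2^{-1/2}(\tau u\otimes\tau f_1+\tau f_1\otimes\tau u)+h\tau_{12}f_2,\qquad \bA=-\Delta+\mu\bB^*\bB .
\]
Let $S$ be the operator on the first summand with kernel $\tau_{12}^*\sigma$. Bars and transposes of operators refer to their kernels. Solve the linear system
\[
\ii\dot\bU=\bA\bU+S\bar\bV,\qquad\ii\dot\bV=\bA\bV+S\bar\bU,\qquad\bU(0)=1,\quad\bV(0)=0 .
\]
Since $S$ is Hilbert--Schmidt, so is $\bV$. Since $\bA^*=\bA$ and $S^T=S$, the flow is symplectic:
\[
\bU\bU^*=1+\bV\bV^*,\quad \bU\bV^T=\bV\bU^T,\quad \bU^*\bU=1+\bV^T\bar\bV,\quad \bU^*\bV=\bV^T\bar\bU .
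\]
Set $\alpha=\bV\bU^T$, $\Gamma=\bV\bV^*$ and $\bk=\bV\bar\bU^{-1}$. Then $\alpha$ and $\bk$ are symmetric, and
\begin{equation}\label{alg}
\bk=\alpha(1+\bar\Gamma)^{-1},\qquad\bk\bk^*=\Gamma(1+\Gamma)^{-1}.
\end{equation}
Differentiation gives
\begin{align}
\ii\dot\alpha&=\bA\alpha+\alpha\bar\bA+S+S\bar\Gamma+\Gamma S,\qquad \ii\dot\Gamma=[\bA,\Gamma]+S\bar\alpha-\alpha\bar S,\label{ag}\\
\ii\dot\bk&=\bA\bk+\bk\bar\bA+S+\bk\bar S\bk .\label{ric}
\end{align}

\emph{Bounds.} Norms of operators are now Hilbert--Schmidt norms, and $\tau$ acts on the first summand. Put $n=\|\tau u\|+\|\sigma\|^{1/2}$ and $y=\|\tau\alpha\|+\|\tau\Gamma\|$. The blocks of $\alpha$ and $\Gamma$ are functions of two to four variables. By \eqref{ag}, they solve free equations with sources $\tau_B^*f$ as in Lemma \ref{free}. The terms acting on the right are transposes or adjoints of those acting on the left. So the sum $\cS$ of the norms $\|f\|_{p_B'}$ satisfies
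\[
\cS\le C\big(\|\sigma\|_2+\|\bB\alpha\|_2+\|\bB\Gamma\|_2+\|ny\|_2\big),\qquad\text{and}\qquad \|\alpha\|_\infty+\|\Gamma\|_\infty+\|y\|_4\le C\cS .
\]
Apply $\tau_{12}$ to the row variables in the second row of $\alpha$. The only source that Lemma \ref{free} excludes is $\mu h\tau_{12}^*\bB\alpha$. The result is therefore $-\mu h\cG\bB\alpha$ plus a term of $L^2_t$ norm at most $C\cS$. By the definition of $\bB$,
\[
\|(1+\mu h^2\cG)\bB\alpha\|_2\le C(\|ny\|_2+h\cS).
\]
The same holds for $\Gamma$. Lemma \ref{T} now yields $\cS\le C(\|\sigma\|_2+\|ny\|_2)$ for large $N$, and Lemma \ref{gron} gives $\cS\le C\|\sigma\|_2$. By \eqref{alg},
\begin{equation}\label{bk}
\|\bk\|_\infty+\|\tau\bk\|_4+\|\bB\bk\|_2\le C\|\sigma\|_2,\qquad\|\bk\|_{\rm op}\le1-c .
\end{equation}

\emph{Conclusion.} Let $k=\bk_{11}$ and $k_3=\sqrt2\,\bk_{21}$. Let $\beta$ be $\sqrt2\mu$ times the first column of $\bB\bk$, that is,
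\[
\beta(x,y;z)=\mu\big(u(x)k(y,z)+u(y)k(x,z)+hk_3(x,y;z)\big),
\]
and put $b_{xy}=a^*(\beta(x,y;\cdot))$. The $(1,1)$ block of \eqref{ric} is \eqref{keq}. The $(2,1)$ block is a free equation for $k_3$ with three sources. The first is $h\tau_{12}^*\beta$. The other two are a term $\tau_3^*f$ with $\|f\|_{4/3}\le C$ and a block of $\bk\bar S\bk$, whose $L^1_t$ norm is at most $\|\sigma\|_2\|\tau\bk\|_4^2$. Lemma \ref{free} shows that $\tau_{12}k_3+h\cG\beta$ is bounded in $L^2_t$, which is \eqref{beq}. Finally, the source $S$ cancels in the equation for $k-\kappa$. So \eqref{kbound} follows from \eqref{kappa}, \eqref{bk} and Lemma \ref{free}.
\end{proof}

\subsection{Fluctuation dynamics beyond the Gaussian}

Let $\chi$ be the projection on $\cP_m$. For $Y\in\cP_{m+2}$, define
\begin{gather*}
J=(k-\kappa)(x,y)+v_xv_y+\phi(x)v_y+\phi(y)v_x,\\
M'=v_xY_y+v_yY_x+Y_xY_y,\qquad M=M'+\phi(x)Y_y+\phi(y)Y_x .
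\end{gather*}
We determine $Y(t)\in\cP_{m+2}$ and $R_{xy}(t)\in\cP_m$ by $Y(0)=0$ and
\begin{align}
b+R&=\mu h\,(Y_{xy}+\chi M+J),\label{Req}\\
(\ii\partial_t-H_0)Y&=\frac12\iint\Big(\bar\sigma(Y_{xy}+\chi M')+h(a_x^*a_y^*-\bar\kappa)(b+R)+2\overline{u(x)}a_y^*R\Big).\label{Yeq}
\end{align}
For fixed $N$ and $\eps$ this is a locally Lipschitz equation for $Y$. Its solution exists as long as it stays bounded.

\begin{proposition}\label{Y}
The solution exists on $[0,T)$ and satisfies
\[
\|Y\|_\infty+\|Y_x\|_4+\|R\|_2\le Ch,\qquad\|(1-\chi)M\|_2+\|(1-\chi)M'\|_2\le Ch^{m/2-1}.
\]
\end{proposition}

\begin{proof}
The terms $\bar\sigma Y_{xy}$ and $h\bar\kappa(b+R)$ cannot be estimated separately, so we first remove them. Let
\[
\sK=\frac12\int\overline{\kappa(x,y)}a_xa_y\,\d x\,\d y,\qquad \mathsf a_x=a(\kappa(x,\cdot)).
\]
The operators $e^{\pm\sK}$ are bounded on $\cP_{m+2}$, commute with $a_x$, and are the identity on $\cP_1$. The equation for $\kappa$ and the commutation relations give
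\begin{gather*}
(\ii\partial_t-H_0)e^{\sK}=e^{\sK}\Big(\ii\partial_t-H_0-\frac12\iint\bar\sigma a_xa_y\Big),\qquad e^{\sK}a_x^*=(a_x^*+\mathsf a_x)e^{\sK},\\
e^{\sK}\big(a_x^*a_y^*-\overline{\kappa(x,y)}\big)=(a_x^*a_y^*+a_x^*\mathsf a_y+a_y^*\mathsf a_x+\mathsf a_x\mathsf a_y)e^{\sK}.
\end{gather*}
So $Z=e^{\sK}Y$ and $\tilde R=e^{\sK}R$ satisfy
\[
(\ii\partial_t-H_0)Z=\frac h2\iint a_x^*a_y^*(b+\tilde R)+\int a_y^*f_1(y)\,\d\nu(y)+f_0,
\]
where
\[
f_1(y)=\int\big(h\mathsf a_x(b+\tilde R)+\overline{u(x)}\tilde R\big)\d\nu(x),\qquad
f_0=\frac12\iint\big(h\mathsf a_x\mathsf a_y(b+\tilde R)+2\overline{u(x)}\mathsf a_y\tilde R+\bar\sigma e^{\sK}\chi M'\big).
\]
Define $Z^\circ=Z_{xy}+h\cG(b+\tilde R)$. In each sector this subtracts exactly the contribution that Lemma \ref{free} excludes. Applying $e^{\sK}$ to \eqref{Req} gives
\[
(\mu^{-1}+h^2\cG)(b+\tilde R)=h\big(Z^\circ+e^{\sK}(\chi M+J)\big).
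\]
After subtracting \eqref{beq}, we are left with
\begin{equation}\label{Rtilde}
\tilde R=h\,\cT\big[Z^\circ+e^{\sK}(\chi M+k-\kappa+v_xv_y)-r\big].
\end{equation}

Let $1\le\lambda\le h^{-1/2}$ and write $P^\lambda=\lambda^{\cN}P$. This weight respects products. It multiplies $v_x$ and $b$ by $\lambda$, $\mathsf a_x$ by $\lambda^{-1}$ and $\sK$ by $\lambda^{-2}$, and it commutes with $\cT$. Put
\begin{gather*}
n=\|\tau u\|+\|\tau_1k\|,\qquad y=\lambda^{-1}\|(Y_x)^\lambda\|,\qquad\varrho=\lambda^{-1}\|\tilde R^\lambda\|_2,\\
\cS=h\|(b+\tilde R)^\lambda\|_2+\lambda^{-1}\|f_1^\lambda\|_{4/3}+\lambda^{-2}\|f_0^\lambda\|_1 .
\end{gather*}
Lemma \ref{free}, applied in each sector, gives
\[
\lambda^{-2}\|Y^\lambda\|_\infty+\|y\|_4+\|(Z^\circ)^\lambda\|_2\le C\cS .
\]
With $\mathcal Y=\|ny\|_2+\|y\|_4^2$, H\"older's inequality gives
\begin{equation}\label{M}
\|(M')^\lambda\|_2\le C\lambda^2\mathcal Y,\qquad\|M^\lambda\|_2\le Ch^{-1}\lambda\mathcal Y .
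\end{equation}
From \eqref{kappa}, \eqref{kbound}, \eqref{Rtilde} and Lemma \ref{T}, we then get
\[
\cS\le C(h\lambda+\varrho+\mathcal Y),\qquad\varrho\le C(h\cS+h\lambda+\mathcal Y).
\]
For large $N$ this implies $\cS+\varrho\le C(h\lambda+\mathcal Y)$ on every initial interval of existence. By Lemma \ref{gron}, $\|y\|_4\le C(h\lambda+\|y\|_4^2)$. Since $h\lambda$ is small, continuity gives $\|y\|_4\le Ch\lambda$, and hence $\cS+\varrho+\mathcal Y\le Ch\lambda$.

The choice $\lambda=1$ proves existence and the first bound. For the second, take $\lambda=h^{-1/2}$ in \eqref{M} and use $\|(1-\chi)P\|\le\lambda^{-m}\|P^\lambda\|$.
\end{proof}

\subsection{Approximation in norm}

Let $\ii\dot\varsigma=\frac12\iint\bar\sigma k$ with $\varsigma(0)=0$, and define
\[
X=e^{\varsigma+Q},\qquad\se_j=\sum_{i=0}^j\frac{Y^i}{i!},\qquad\xi=X\se_m\Omega .
\]
Since $\frac{\d}{\d t}\|\kappa\|^2=2\Im\iint\bar\kappa\sigma$, we have $\Re\varsigma=\frac12\Im\int_0^t\iint\bar\sigma(k-\kappa)-\frac14\|\kappa_t\|^2$. This is bounded, by \eqref{kappa} and \eqref{kbound}. By Proposition \ref{pair}, $\|s^{\cN}e^Q\Omega\|^2=\det(1-s^4kk^*)^{-1/2}$ is bounded for some fixed $s>1$. Consequently, for all $p$ and $j$,
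\begin{equation}\label{gauss}
\|(\cN+1)^pXP\|\le C_{p,j}\|P\|\quad(P\in\cP_j),\qquad\|(\cN+1)^p(\xi-X\Omega)\|\le C_ph .
\end{equation}
Let $d_N=\sqrt{N!}\,e^{N/2}N^{-N/2}\le CN^{1/4}$ and
\[
\Xi_t=e^{-\ii\int_0^t\ell}\,d_NP_N\cW\xi,\qquad\text{so that}\qquad\Xi_0=u_0^{\otimes N}.
\]

\begin{proposition}\label{norm}
Every symmetric solution $\Theta_t=e^{-\ii tH_N}\Theta_0$ satisfies
\[
\|\Xi-\Theta\|_\infty^2\le\|\Xi_0-\Theta_0\|^2+CN^{(7-m)/4}\big(N^{5/4}+\tn\Theta\big).
\]
\end{proposition}

\begin{proof}
The Leibniz rule gives $a_x\xi=X(\se_mv_x+\se_{m-1}Y_x)$ and
\[
a_xa_y\xi=X\big[\se_m(k+v_xv_y)+\se_{m-1}(Y_{xy}+M')+(\se_{m-2}-\se_{m-1})Y_xY_y\big].
\]
With \eqref{Req}, this yields
\begin{gather*}
\mu h^2D_{xy}\xi=X\big[h\se_{m-1}(b+R)+\mathcal I\big],\\
\mathcal I=\mu h^2\big[(\se_m-\se_{m-1})J+\se_{m-1}(1-\chi)M+(\se_{m-2}-\se_{m-1})Y_xY_y\big].
\end{gather*}
The operator $D_{xy}^*$ contains no annihilation operator, so it commutes with $X\se_{m-1}$. Also
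\[
(\ii\partial_t-H_0)\xi=X\big[\se_m(\ii\dot\varsigma+(\ii\partial_t-H_0)Q)+\se_{m-1}(\ii\partial_t-H_0)Y\big].
\]
Inserting \eqref{keq} and \eqref{Yeq}, we find
\[
(\ii\partial_t-\cL)\xi=\iint\Big(\overline{u(x)}a_y^*X(\se_m-\se_{m-1})b
-\frac{\bar\sigma}2X\big[\se_{m-1}(1-\chi)M'+(\se_{m-2}-\se_{m-1})Y_xY_y\big]-\frac12D_{xy}^*X\mathcal I\Big).
\]
We have $\|J\|_2\le C/h$. By Proposition \ref{Y}, the differences of the $\se_j$ are $O(h^{m-1})$. So $(\se_m-\se_{m-1})b$, the square bracket and $\mathcal I$ all have $L^2_t$ norm at most $Ch^{m/2-1}$. For any Fock space valued $\Phi$,
\[
\|a_y\cW^*\Phi\|_4+\|D_{xy}\cW^*\Phi\|_2\le CN\tn\Phi .
\]
Together with \eqref{gauss}, this gives
\[
\int_0^T|\langle\Phi,\cW(\ii\partial_t-\cL)\xi\rangle|\,\d t\le CNh^{m/2-1}\tn\Phi .
\]
The formulas for $a_x\xi$ and $D_{xy}\xi$ also show that $\tn{\cW\xi}\le CN$, whence $\tn\Xi\le CN^{5/4}$. By \eqref{gen},
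\[
\Big|\frac{\d}{\d t}\|\Xi-\Theta\|^2\Big|\le2d_N|\langle\Xi-\Theta,\cW(\ii\partial_t-\cL)\xi\rangle| .
\]
Integrate, and take $\Phi=\Xi-\Theta$.
\end{proof}

It remains to compute the reduced density matrix of $\Xi$. Let $e=u/\|u\|$, $p=\proj e$, $p^\perp=1-p$ and $\mathsf r=\|\phi\|$. By \eqref{mass} and \eqref{kappa}, $\mathsf r^2=N+O(1)$. Factor the Fock space into the mode $e$, with number states $|j\rangle$, and its complement. Write $\xi=\sum_{j,l}|j\rangle\otimes\xi_{j,l}$, where $\xi_{j,l}$ has $l$ particles orthogonal to $e$. Then
\begin{equation}\label{theta}
d_NP_N\cW\xi=\sum_{l\le N}|N-l\rangle\otimes\theta_l,\qquad\theta_l=\sum_jc_{l,j}\xi_{j,l},\qquad c_{l,j}=d_N\langle N-l|\cW|j\rangle .
\end{equation}

\begin{lemma}\label{coeff}
We have $|c_{l,j}|\le C(1+j)^{1/2}$. If $j$ is odd, then $|c_{l,j}|\le Ch(1+j+l)^2$.
\end{lemma}

\begin{proof}
In this proof $a=a(e)$ and $\cN=a^*a$, so that $\cW^*(\cN-\mathsf r^2)\cW=\cN+\mathsf r(a+a^*)$. Let $f=\cW|j\rangle$, viewed as a sequence $f(i)=\langle i|f\rangle$. Then $\|(a-\mathsf r)f\|=\sqrt j$ and
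\[
\|(\sqrt{\cN}-\mathsf r)f\|\le\mathsf r^{-1}\|(\cN-\mathsf r^2)f\|\le j/\mathsf r+\sqrt{2j+1}.
\]
Since $(af)(i)=\sqrt{i+1}f(i+1)$, it follows that $\|f(\cdot+1)-f\|\le C(1+j)h$. The first claim follows from $\sup|f|^2\le2\|f\|\|f(\cdot+1)-f\|$.

The same operator identity gives the recurrence
\[
(N-l-\mathsf r^2-j)c_{l,j}=\mathsf r\big(\sqrt{j+1}\,c_{l,j+1}+\sqrt j\,c_{l,j-1}\big),\qquad c_{l,-1}=0 .
\]
Hence $|c_{l,j+1}|\le|c_{l,j-1}|+Ch(1+j+l)$. Sum over even $j$.
\end{proof}

\begin{theorem}\label{manybody}
Let $u_0=\varphi\in H^1$ and assume \eqref{A0}. For large $N$ and all $t<T$,
\[
\Tr\big|\gamma^{(1)}_{N,t}-\proj{e_t}\big|\le C(N^{-1}+\delta_*),\qquad
\big\|\Psi_{N,t}-z_tP_N\cW e^Q\Omega\big\|\le C(N^{-1/2}+\delta_*),
\]
where $z_t=d_Ne^{\varsigma-\ii\int_0^t\ell}$.
\end{theorem}

\begin{proof}
Take $m=20$ and $\Theta_0=1(H_N\le E_*)\varphi^{\otimes N}$. Propositions \ref{smooth} and \ref{norm} give
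\begin{equation}\label{XiPsi}
\|\Xi_t-\Psi_{N,t}\|\le2\delta_*+C/N .
\end{equation}
The second claim follows from \eqref{gauss} and Lemma \ref{coeff}.

The vector $X\Omega$ has only even sectors. So \eqref{gauss} gives $\|\xi_{j,l}\|\le C_K(1+j+l)^{-K}$ for all $K$, with an extra factor $h$ if $j+l$ is odd. By Lemma \ref{coeff}, $\|\theta_l\|\le C(1+l)^{-2}$, with an extra factor $h$ if $l$ is odd. The reduced density matrix $\gamma$ of $\Xi$ therefore satisfies
\begin{equation}\label{dep}
\Tr p^\perp\gamma=\frac1N\sum_ll\|\theta_l\|^2\le\frac CN,\qquad
\|p^\perp\gamma e\|\le h\sum_l\sqrt{l+1}\,\|\theta_l\|\|\theta_{l+1}\|\le\frac CN .
\end{equation}
Thus $\Tr|\gamma-\|\Xi\|^2p|\le C/N$, and \eqref{XiPsi} gives the first claim.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_0=\varphi$. Take $T=t$ for (i) and $T=\infty$ for (ii); all bounds extend to a finite endpoint by continuity. Since $\cE\le2$, we may assume that the asserted bound is small. By Lemma \ref{source}, Theorem \ref{onebody} then applies. It gives \eqref{A0} with $A_0=A_0(\mu,w)$, and
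\[
\Tr\big|\proj{e_t}-\proj{\varphi_t}\big|\le4\|u_t-\varphi_t\|\le C(\eps+\vartheta(T)).
\]
Theorem \ref{manybody} and Lemmas \ref{cut} and \ref{source} now prove (i) and (ii).

For (iii), let $u_0=\varphi\in L^2$. Apply Theorem \ref{onebody}, with $T=\infty$, to the solution of \eqref{nls} with a normalized Schwartz datum close to $\varphi$. By \eqref{lip}, it follows that \eqref{A0} holds eventually and that $\sup_t\|u_t-\varphi_t\|\to0$. If $\varphi\in H^1$, Theorem \ref{manybody} concludes the proof.

If only $\varphi\in L^2$ and $\eps\ge N^{-K}$, take $T=N$ and $\Theta=\Psi_N$ in Proposition \ref{norm}. The trivial bound $\tn{\Psi_N}\le CN^{3/2+K}$ suffices if $m$ is large, and \eqref{dep} gives $\sup_{t\le N}\cE(t)\to0$.

For later times, note that $g\to\mu$. By \eqref{lip} we may replace $\varphi_t$ by $\varphi_t^\mu$, which scatters. Given $\eta>0$, choose a normalized $f$ with $\hat f\in C_c^\infty(\R\setminus\{0\})$ and $\|\varphi^\mu_t-U(t)f\|\le\eta$ for large $t$. By nonstationary phase and the decay of $w$, $\|\tau U(t)f\|\le C_jt^{-j}$ for all $j$. With $p_t=\proj{U(t)f}$ and $\rho$ as in Proposition \ref{smooth},
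\[
\Big|\frac{\d}{\d t}\Tr p_t\gamma^{(1)}_{N,t}\Big|\le2\|\rho\|\,\|w_\eps U(t)f\|\le C_j\eps^{-3/2}t^{-j}.
\]
For large $j$ the integral over $t\ge N$ tends to zero. So $\Tr p_t\gamma^{(1)}_{N,t}\ge1-\eta^2-o(1)$, and hence $\cE(t)\le C\eta+o(1)$, uniformly in $t\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If the lower bound fails, there is a sequence with $N\to\infty$, $\eps\to0$ and $g\ge g_0>0$ along which
\begin{equation}\label{contra}
\sup_{0\le t\le1}\cE(t)=o(\eps+1/N).
\end{equation}
Below, $o(1)$ refers to this sequence, and $u_0=\varphi$.

\emph{Step 1: depletion.} Fix a small $t>0$ and take $T=t$. Duhamel's formula and $\varphi\in H^1$ give $|q(s)-\varphi(0)|\le Cs^{1/4}$. By Theorem \ref{onebody},
\[
\|\tau u\|_4\le Ct^{1/4}+o(1),\qquad\|\sigma-g\varphi(0)^2\|_2\le Ct^{3/4}+o(1).
\]
Lemma \ref{free} and \eqref{kbound} then give, in $L^2(\R^2)$,
\[
k_t=g\varphi(0)^2\kappa^0+O(t^{3/4})+o(1),\qquad\widehat{\kappa^0}(P)=\frac{e^{-\ii t|P|^2}-1}{2\pi|P|^2}.
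\]
By scaling, $\|\kappa^0\|=c\sqrt t$. On the other hand, $e_t=\varphi_t+o(1)$ and $\|\hat\varphi_t\|_{L^1}\le C$, so
\[
\|(p\otimes1)\kappa^0\|\le C\sup_{P_1}\|\widehat{\kappa^0}(P_1,\cdot)\|+o(1)\le Ct^{3/4}+o(1).
\]
In all norms weighted by powers of $\cN$, we have $\xi=e^\varsigma(1+Q)\Omega+O(t)+o(1)$. Also $c_{2,0}=d_Ne^{-\mathsf r^2/2}\mathsf r^{N-2}/\sqrt{(N-2)!}\to1$. Hence \eqref{theta} and Lemma \ref{coeff} give
\[
\|\theta_2\|\ge c\|(p^\perp\otimes p^\perp)k_t\|-Ct-o(1)\ge c\sqrt t-Ct^{3/4}-o(1).
\]
For a suitable fixed $t$ this is bounded below. By \eqref{XiPsi}, $\Psi_{N,t}$ has exactly two particles orthogonal to $e_t$ with probability bounded below. Therefore
\[
\cE(t)\ge\Tr p^\perp\gamma^{(1)}_{N,t}-\|p^\perp\varphi_t\|^2\ge c/N-C(\eps+1/N)^2 .
\]
Together with \eqref{contra}, this forces $1/N=o(\eps)$. In particular $N^{-1}\log(1/\eps)\to0$ and $g\to\mu$.

\emph{Step 2: the term of order $\eps$.} Take $T=1$. By Theorem \ref{onebody}, the functions
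\[
\mathsf v^\eps=\frac{u_t-\varphi_t}\eps,\qquad\mathsf q^\eps=\frac1\eps\int(u-q)\,\d\nu,\qquad\mathsf f^\eps=\frac1\eps\int(F-F_0)\,\d\nu
\]
are bounded in $L^\infty_tL^2_x$, $L^4_t$ and $L^{4/3}_t$. Pass to weak limits $\mathsf v,\mathsf q,\mathsf f$. By \eqref{lip}, $\varphi_t$ and $q$ converge strongly to $\varphi_t^\mu$ and $q^\mu=\varphi^\mu_t(0)$. Lemma \ref{T} shows that $\cT-\mu\to0$ in norm, and $\vartheta(1)=o(\eps)$. So \eqref{sigma} yields
\begin{equation}\label{f}
\mathsf f=\mu\big(2|q^\mu|^2\mathsf q+(q^\mu)^2\bar{\mathsf q}\big).
\end{equation}
Since $w$ is even, $\eps^{-1}(w_\eps-\delta)\to0$ in distributions. Thus $\ii\partial_t\mathsf v=-\mathsf v''+\mathsf f\delta$, with $\mathsf v_0=0$.

By \eqref{contra}, Theorem \ref{manybody} and Lemma \ref{cut}, the component of $u_t$ orthogonal to $\varphi_t$ is $o(\eps)$. So $\mathsf v_t=z(t)\varphi_t^\mu$ for a scalar $z(t)$. Both $\mathsf v$ and $\varphi^\mu$ solve the free equation away from the origin. Testing against functions in $C_c^\infty(\R\setminus\{0\})$ shows that $z$ is locally constant. Hence $\mathsf v=0$ and $\mathsf f=0$. By \eqref{f}, $\mathsf q=0$ for small times, where $q^\mu\ne0$.

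We now compute $\mathsf q$ directly from the decomposition
\[
\mathsf q^\eps=\frac1\eps\int(u-\tilde u)\,\d\nu+\frac1\eps\big(U(t)(w_\eps*\varphi-\varphi)\big)(0)+\frac1\eps\iint\big(\psi_t(x-y)-\psi_t(0)\big).
\]
The free kernel satisfies $|U(t,x)-U(t,0)|\le C|x|^{1/2}t^{-3/4}$. So the first term equals $-\ii\int_0^tU(t-s,0)\mathsf f^\eps(s)\,\d s+o(1)$, which tends weakly to zero. The second tends to zero by \eqref{trace}, since $\|w_\eps*\varphi-\varphi\|=o(\eps)$ for even $w$. By \eqref{psi}, the third is obtained from $F_0$ by the causal multiplier
\[
\iint\frac{1-e^{-\zeta|x-y|}}{2\zeta\eps}\ \longrightarrow\ m_w:=\frac12\int_{\R^2}|x-y|\,w(x)w(y)\,\d x\,\d y>0,
\]
and the convergence is pointwise and bounded. Hence $\mathsf q=m_w\mu|q^\mu|^2q^\mu$, which is nonzero for small times. This contradiction proves the lower bound.

\emph{Step 3: the logarithm.} Let $\eps=1/N$ and $\lambda=e^{-N}$. The data $\lambda^{1/2}\varphi(\lambda x)$ are bounded in $H^1$. A dilation maps \eqref{model} with this datum, at time $\lambda^{-2}s$, to \eqref{model} with datum $\varphi$ and range $\lambda\eps$, at time $s$. It leaves \eqref{nls} invariant. Now $g_{N,\eps}\to\mu$, whereas $g_{N,\lambda\eps}\to\mu':=\mu/(1+\mu/2\pi)$. By Theorem \ref{main}(i) and \eqref{lip}, the error for the dilated datum satisfies
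\[
\cE(\lambda^{-2}s)\longrightarrow\Tr\big|\proj{\varphi_s^{\mu'}}-\proj{\varphi_s^\mu}\big| ,
\]
where the superscript indicates the coupling. If the limit vanished for all $s\in(0,1]$, then $\varphi_s^{\mu'}=z(s)\varphi_s^\mu$. As in Step 2, $z\equiv1$, which is impossible because $\mu'\ne\mu$ and $\varphi(0)\ne0$. So for some $s$ the error stays bounded below at the times $t=e^{2N}s$, while $\eps+o(\log t)/N\to0$.
\end{proof}

\end{document}
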